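\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Local thrackles with a superlinear number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simple drawing of a graph is called a local thrackle if every path of length
three in it crosses itself. The best construction so far had
$2n-O(\sqrt n)$ edges on $n$ vertices, and it was open whether a linear upper
bound holds, as it does for thrackles. We show that it does not, by
constructing local thrackles with $\Omega(n\log\log n)$ edges. In these
drawings even the paths of length four are thrackles. The underlying graphs
come from a deterministic variant of the lexicographic thinning of Tardos.
\end{abstract}

\section{Introduction}

A {\em topological graph} is a finite graph drawn in the plane with distinct
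points as vertices and Jordan arcs as edges. No arc may contain a vertex in its
interior. The drawing is {\em simple} if any two edges have at most one point
in common, and this point is a common endpoint or a proper crossing. A subgraph
is {\em plane} if no two of its edges cross. A {\em thrackle} is a simple
topological graph in which any two edges meet.

Conway conjectured that a thrackle on $n$ vertices has at most $n$ edges; see
\cite{W}. The first linear bound is due to Lov\'asz, Pach and Szegedy
\cite{LPS}. The constant has been improved many times, recently in
\cite{S,F,X}. Pach and T\'oth \cite{PT} conjectured that the number of edges
stays linear if we only forbid a fixed number of pairwise disjoint edges, and
they proved this up to a polylogarithmic factor.

In this paper the thrackle condition is imposed only on edges that are close to
each other in the graph. For $k\ge3$ we call a simple topological graph a
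{\em $k$-local thrackle} if each of its paths of length at most $k$ is a
thrackle. Here the length of a path is its number of edges. The $3$-local
thrackles are thus the simple topological graphs with no plane path of length
three.

Keszegh, Suk, Tardos and Zeng \cite{KSTZ} introduced the latter drawings under
the name {\em local thrackles}. They proved that a local thrackle on $n$
vertices has at most $n$ edges if the edges are straight, and at most $4n/3$
edges if they are $x$-monotone. For general local thrackles they gave an upper
bound of $O(n^{4/3})$ and a construction with $2n-O(\sqrt n)$ edges. This left
open whether the maximum is linear.

We answer this question in the negative. Theorem~\ref{main} gives bipartite
local thrackles on $n$ vertices with at least $(\frac14\log\log n-1)n$ edges,
where $\log$ is the binary logarithm. In fact they are $4$-local thrackles, and
for every $d\ge2$ we find a $d$-regular one on fewer than $2^{4^d}$ vertices.

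It follows that the stars are the only connected graphs $H$ for which
forbidding a plane copy of $H$ forces a simple topological graph to have $O(n)$
edges. Indeed, every star in a simple drawing is plane, so forbidding one bounds
the degrees. Any other connected graph is a triangle or contains a path of
length three, and so it has no plane copy in a bipartite local thrackle.

Our main idea comes from the opposite problem, in which short paths are
forbidden to cross themselves. Pach, Pinchasi, Tardos and T\'oth \cite{PPTT}
found straight-line drawings with $\Omega(n\log n)$ edges in which all paths of
length three are plane. Tardos \cite{T} obtained superlinear bounds for longer
paths by thinning these graphs. His {\em lexicographic thinning} selects a random
subgraph of a bipartite graph with ordered edge colors. The edges get types,
which are distinct at each vertex of one side and increase with the colors at
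each vertex of the other side. The effect is that if $u$ and $u'$ have a common
neighbor $w$ on the first side, then the edges at $u$ that come after $uw$ do
not interleave with the edges at $u'$ that come after $u'w$.

This property is useful for local thrackles too. The later edges at $u$ have to
cross $u'w$, and the later edges at $u'$ have to cross $uw$. We achieve this by
leading the two groups of edges along loops, and the loops cross each other. In
a simple drawing the two groups cannot cross again, so we cannot interleave them
afterwards. The lexicographic structure ensures that we never need to.

Two further ingredients are classical. Joining a new vertex to one vertex from
each of several smaller graphs goes back to Zykov \cite{Z}. Drawing a new edge
alongside an old one is a standard way of building thrackles; see \cite{W}.

In Section~\ref{abstract} we construct the abstract graphs, and in
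Section~\ref{drawing} we draw them. These two sections use no outside results.
To read Section~\ref{drawing} one needs only the four operations of
Section~\ref{ops} and the statement of Theorem~\ref{regular}. In
Section~\ref{disc} we show that $n\log\log n$ is the limit of these operations,
and we list the questions that remain open.

\section{Lexicographic construction}\label{abstract}

There are no drawings in this section. In \cite{T} the vertices make independent
random choices. Our drawing requires large groups of vertices to make the same
choice, so we replace the random procedure by a recursion. The labels below
correspond to the types of \cite{T}. We fix an integer $d\ge2$.

\subsection{Labeled graphs}\label{ops}

A {\em labeled graph} is a bipartite graph with sides $A$ and $B$ in which some
of the vertices of $A$ carry a label from $\{1,\ldots,d\}$. If there is a labeled
vertex, then the largest label is the {\em rank} of the graph, the vertices with
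this label are its {\em top vertices}, and their number is its {\em width}. We
use four operations.

\begin{description}
\item[Multiplying.] Take the disjoint union of several copies of a labeled
graph.
\item[Raising.] In a graph of rank $r<d$ change the label of all top vertices to
$r+1$.
\item[Erasing.] Remove the labels of all top vertices. The vertices themselves
stay.
\item[Joining.] Let $M_1,\ldots,M_d$ be disjoint labeled graphs of the same
width $m$, with $M_i$ of rank $i$. Take their union and add $m$ new vertices to
the side $B$. For each $i$ add a perfect matching between the top vertices of
$M_i$ and the new vertices. No label is changed.
\end{description}

The {\em seed} is the labeled graph with a single vertex, which lies in $A$ and
has label $1$. A labeled graph is {\em constructible} if it can be obtained from
copies of the seed by these operations.

Every vertex of $B$ in a constructible graph is created by a join and has degree
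$d$. A vertex of $A$ receives its neighbors one at a time. The next lemma is the
counterpart of the fact that lexicographic thinning leaves no ``slow walk''
\cite{T}. It explains the choice of the operations, although we refer to it only
in Section~\ref{disc}.

\begin{lemma}\label{slow}
Let a join connect the new vertex $w$ to $u\in M_i$ and to $u'\in M_j$, where
$i<j$. In any sequence of further operations, $u'$ receives all its remaining
neighbors before $u$ receives another one.
\end{lemma}

\begin{proof}
Only top vertices have their labels changed or erased, and only the top vertices
of the graphs being joined receive new neighbors. So as long as $u'$ has a
label, this label exceeds that of $u$, and $u$ receives no neighbor. Once its
label is erased, $u'$ receives no more neighbors.
\end{proof}

\subsection{Extensions}

We want the vertices of $A$ to reach degree $d$ as well. To do this by induction
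we need a more general notion.

Let $1\le r,k\le d$ and let $M_1,\ldots,M_r$ be labeled graphs, with $M_i$ of
rank $i$. A {\em $k$-extension} of $(M_1,\ldots,M_r)$ is a labeled graph obtained
from a disjoint union of copies of these graphs by adding {\em new vertices} of
degree $d$ to the side $B$, in such a way that the following hold.

\begin{description}
\item[a)] For each $i<r$, every new vertex has exactly one neighbor in the union
of the copies of $M_i$.
\item[b)] Each top vertex of a copy of $M_i$ has exactly one new neighbor if
$i<r$, and exactly $k$ new neighbors if $i=r$. The other vertices of the copies
have none.
\item[c)] The top vertices of the copies of $M_r$ lose their labels. All other
labels are kept.
\end{description}

Suppose that there are $N$ new vertices and that $M_i$ has width $m_i$. Counting
the new edges we see that the number of copies of $M_i$ is
\begin{equation}\label{count}
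\frac N{m_i}\quad\hbox{for }i<r,\qquad\hbox{and}\qquad
\frac{(d-r+1)N}{km_r}\quad\hbox{for }i=r.
\end{equation}

For $1\le r\le d+1$ and $k\ge1$ put $T(r,k)=\binom{d-r+k}{k-1}$. Then
$T(d+1,k)=T(r,1)=1$, and $T(r,k)=T(r+1,k)+T(r,k-1)$ for $r\le d$ and $k\ge2$.

\begin{lemma}\label{ext}
Let $1\le r,k\le d$. Let $M_1,\ldots,M_r$ be constructible, with $M_i$ of rank
$i$, and assume that their widths divide the width $m$ of $M_r$. Then
$(M_1,\ldots,M_r)$ has a constructible $k$-extension with $bm$ new vertices,
where $b$ is a positive integer and
$$2db\le(2d)^{T(r,k)}.$$
\end{lemma}

In the proof some copies of $M_r$ are raised, while the others wait for an edge.
This alternative takes the place of one random bit of the thinning procedure.

\begin{proof}
We use induction on $d-r+k$. First we build a constructible graph $M'$ from
copies of $M_1,\ldots,M_r$ by adding $b'm$ new vertices of degree $d$, where $b'$
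is a positive integer with $2db'\le(2d)^{T(r+1,k)}$. It will satisfy a), b) and
c) with one exception: in exactly $b'$ copies of $M_r$, the {\em waiting} copies,
each top vertex has just one new neighbor and keeps its label.

If $r=d$, we multiply each $M_i$ with $i<d$ to make its width $m$, and we join
the resulting graphs and $M_d$. This gives $M'$ with $b'=1$. The only copy of
$M_d$ is waiting.

If $r<d$, let $M_{r+1}$ be obtained from $M_r$ by raising. It has rank $r+1$ and
width $m$. Let $M'$ be the $k$-extension of $(M_1,\ldots,M_{r+1})$ given by the
inductive hypothesis, with $b'm$ new vertices. By (\ref{count}) it uses $b'$
copies of $M_r$, and these are the waiting copies. We regard the copies of
$M_{r+1}$ as further copies of $M_r$. Their top vertices have $k$ new neighbors
and no label, as required.

In both cases $M'$ has rank $r$, and its top vertices are exactly the top
vertices of the waiting copies. So its width is $b'm$.

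If $k=1$, erasing turns $M'$ into a $1$-extension. We can take $b=b'$, since
$T(r+1,1)=T(r,1)$.

If $k\ge2$, the inductive hypothesis gives a constructible $(k-1)$-extension $M$
of $(M_1,\ldots,M_{r-1},M')$. It has $b''b'm$ new vertices, where
$2db''\le(2d)^{T(r,k-1)}$. We claim that $M$ is a $k$-extension of
$(M_1,\ldots,M_r)$, if we also count as new the vertices that were new in the
copies of $M'$. Inside a copy of $M'$ the second round affects only the top
vertices of the waiting copies. These get $k-1$ more neighbors and lose their
labels, so b) and c) hold. In particular, the copies of $M_i$ with $i<r$ that
lie inside copies of $M'$ get no edges in the second round. Hence a) holds for
the new vertices of both rounds.

By (\ref{count}) the number of copies of $M'$ in $M$ is
$c=(d-r+1)b''/(k-1)\le db''$. The total number of new vertices is therefore $bm$
with $b=b'(c+b'')\le2db'b''$. Thus
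$$2db\le(2db')(2db'')\le(2d)^{T(r+1,k)+T(r,k-1)}=(2d)^{T(r,k)},$$
as claimed.
\end{proof}

\begin{theorem}\label{regular}
For every $d\ge2$ there is a constructible $d$-regular graph with at most
$2^{4^d}/d$ vertices.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{ext} with $r=1$, $k=d$ and the seed as $M_1$. The result is
$d$-regular, so it has $b$ vertices on each side. We have
$T(1,d)=\frac12\binom{2d}d\le4^d/(2\sqrt{2d})$ and $\log(2d)\le2\sqrt{2d}$.
Therefore $2db\le(2d)^{T(1,d)}\le2^{4^d}$.
\end{proof}

\section{Local thrackles}\label{drawing}

We show that every constructible graph can be drawn as a $4$-local thrackle. For
each labeled vertex we maintain an extra arc, which marks the route of its
future edges. All arcs will be polygonal.

\subsection{Good drawings}

Given a labeled graph $M$, let $M^+$ be the graph obtained by attaching a pendant
edge to each labeled vertex $u$. We call this edge the {\em lead} of $u$ and give
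it the label of $u$. The edges of $M$ get the label $0$. A {\em good drawing} of
$M$ is a drawing of $M^+$, together with a vertical line $\ell$, with the
following properties.

\begin{description}
\item[(i)] The drawing is a $4$-local thrackle.
\item[(ii)] The vertices of $A$ are to the left of $\ell$ and those of $B$ are to
the right. Each edge of $M$ meets $\ell$ in a single point. Each lead ends on
$\ell$ and has no other point there. These points of $\ell$ are all distinct.
\item[(iii)] The labels do not decrease as we go down along $\ell$.
\item[(iv)] Leads with the same label are disjoint.
\end{description}

Cutting along $\ell$ splits a good drawing into a {\em left part} and a
{\em right part}. The arcs of both parts have {\em loose ends} on $\ell$, and
only the order of these ends matters. By a piecewise linear homeomorphism
preserving the orientation, we can fit a part into any rectangle, with its loose
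ends at prescribed points of one side in their original order.

We extend loose ends in two ways. First, a group of consecutive loose ends can
follow a simple polygonal line as a {\em ribbon}, that is, as disjoint parallel
arcs very close to the line. Seen in the direction of travel, their order does
not change. Where the lines of two ribbons cross, every arc of one ribbon crosses
every arc of the other once.

Second, loose ends on a vertical line can be put in any other order by extending
them with straight segments to a vertical line further right. Two of these
segments cross if and only if their order is reversed. By {\em sorting} we mean
the case where the new order is by nondecreasing label from top to bottom, and
arcs of equal label keep their order. In a sorting, two arcs cross if and only if
the one that starts higher has a strictly larger label.

\begin{lemma}\label{easy}
The seed has a good drawing. If $M$ has a good drawing, then so does any graph
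obtained from $M$ by raising, erasing or multiplying.
\end{lemma}

\begin{proof}
For the seed, draw the lead as a horizontal segment. Raising needs no change in
the drawing. For erasing, delete the leads of the top vertices.

For multiplying, place copies of the left part one below the other and sort the
loose ends. The line they reach is the new $\ell$. By (iii), arcs of the same copy
do not cross in the sorting. Arcs of different copies cross at most once, and
they do not cross if their labels agree. The arcs of label $0$ arrive copy by
copy in their original order, so we can complete them with disjoint copies of the
right part. Every path lies in a single copy, and (i)--(iv) follow.
\end{proof}

\subsection{Drawing a join}

\begin{lemma}\label{join}
Let $M$ be obtained by joining $M_1,\ldots,M_d$. If each $M_i$ has a good
drawing, then so does $M$.
\end{lemma}

\begin{proof}
We say that an arc has {\em index} $i$ if it starts at a vertex of the side $A$ of
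$M_i$. Recall that the top vertices of $M_i$ have label $i$. We build the drawing
in three steps, the last two of which are shown in Figure~\ref{fig}.

\smallskip\noindent{\em Step 1: starting the new edges.}
We treat the left part of each $M_i$ separately. Let $H_i$ be the set of leads of
its top vertices. By (iii) these have the lowest loose ends. Extend them as a
ribbon that passes below the left part, then to the left of it, and then above
it. They now have the highest loose ends, and no crossing has been created.

From each top vertex $u$ draw a {\em new arc} very close to the lead of $u$,
choosing the side so that its loose end is just below that of the lead. The new
arc gets label $0$. It meets the arcs incident to $u$ only at $u$. It crosses once
each arc that the lead of $u$ crosses, and it meets nothing else. In particular,
by (iv) it is disjoint from the other leads in $H_i$ and from the other new arcs.
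Let $N_i$ be the set of new arcs.

Now reorder the loose ends so that $H_i$ is above $N_i$, with no other change in
the order. Each crossing this creates is between the new arc of one top vertex and
the lead of another. Such arcs were disjoint before, so the drawing remains simple.

From top to bottom the loose ends now form four groups: $H_i$, then $N_i$, then
the set $O_i$ of the edges of $M_i$, and finally the remaining leads. Let $S_i$ be
the union of the last three groups. The labels in $S_i$ are smaller than $i$, and
they do not decrease downwards.

\smallskip\noindent{\em Step 2: the left part.}
Fit the drawing of index $i$ into the rectangle $[-1,0]\times[-10i-2,-10i+2]$, with
$H_i$ ending near $(0,-10i+1)$ and $S_i$ ending near $(0,-10i)$. Extend $S_i$ as a
horizontal ribbon to $(2d+1,-10i)$. Extend $H_i$ as a ribbon along the polygonal line
with vertices
$$(0,-10i+1),\ (2i,-10i+1),\ (2i,i),\ (-2i,i),\ (-2i,-10i-3),\ (2d+1,-10i-3).$$
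This creates no crossing between arcs of the same index.

Let $i<j$. Everything of index $i$ lies in or very near the rectangle
$[-2i,2i]\times[-10i-3,i]$, except for the two horizontal ribbons leaving it to the
right. The arcs of index $j$ stay away from this rectangle, and they meet the two
horizontal ribbons only along the segment $x=2j$ of $H_j$. So each arc of $H_j$
crosses each arc of index $i$ exactly once, and $S_j$ meets no arc of index $i$.

The ribbons reach the line $x=2d+1$ in the order $S_1,H_1,\ldots,S_d,H_d$ from top
to bottom. Sort the loose ends, and let $\ell$ be the line they reach. The leads end
here. Arcs of the same index do not cross in the sorting, as they are already in
order. For $i<j$ an arc of $H_j$ does not cross an arc of index $i$ again, since it
starts lower and has a larger label. On the other hand, each arc of $H_i$ crosses
each arc of $N_j\cup O_j$, since it starts higher and has a positive label.

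We have obtained the following for all $i\ne j$.
\begin{description}
\item[(L)] To the left of $\ell$, an arc of index $i$ and an arc of index $j$ meet at
most once, and they are disjoint if their labels agree. Every arc of $H_i$ crosses
every arc of $H_j\cup N_j\cup O_j$.
\end{description}
The arcs of label $0$ reach $\ell$ above all the leads, in the order
$N_1,O_1,\ldots,N_d,O_d$. The order within each $O_i$ is the original one.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.36cm,y=0.15cm]
\foreach \k in {1,2,3}{
\draw[fill=black!15] (-1,-10*\k-2) rectangle (0,-10*\k+2);
\draw (0,-10*\k)--(7,-10*\k) node[right]{\small $S_{\k}$};
\draw[very thick] (0,-10*\k+1)--(2*\k,-10*\k+1)--(2*\k,\k)--(-2*\k,\k)
  --(-2*\k,-10*\k-3)--(7,-10*\k-3) node[right]{\small $H_{\k}$};}
\end{tikzpicture}
\hfill
\begin{tikzpicture}[x=0.1cm,y=0.13cm]
\foreach \k in {1,2,3}{
\draw (0,-10*\k) node[left]{\small $N_{\k}$}--(40,-10*\k)--(45,-20);
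\draw[very thick] (0,-10*\k-3) node[left]{\small $O_{\k}$}--(10*\k,-10*\k-3)
  --(10*\k,-42+2*\k)--(56-2*\k,-42+2*\k)--(56-2*\k,4-2*\k)
  --(10*\k+5,4-2*\k)--(10*\k+5,-10*\k+6);
\draw[fill=black!15] (10*\k+3,-10*\k+3) rectangle (10*\k+7,-10*\k+6);}
\fill (45,-20) circle (2pt);
\end{tikzpicture}
\caption{The ribbons for $d=3$. Left: Step 2 before the sorting. Right: Step 3, not
to scale, with one new vertex shown. The shaded boxes hold the left and right parts
of the given drawings.}\label{fig}
\end{figure}

\smallskip\noindent{\em Step 3: the right part.}
We use new coordinates in which $\ell$ is the $y$ axis. Only the order of the ends was
prescribed in the sorting, so we may assume that $N_i$ arrives near $(0,-10i)$ and
$O_i$ arrives near $(0,-10i-1)$. Put $X=10(d+1)$ and $Y_i=2X-i$. Extend $N_i$ as a
horizontal ribbon to $(X,-10i)$. Extend $O_i$ as a ribbon along the polygonal line with
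vertices
\begin{gather*}
(0,-10i-1),\ (10i,-10i-1),\ (10i,-Y_i),\ (Y_i,-Y_i),\\
(Y_i,Y_i),\ (10i+5,Y_i),\ (10i+5,-10i+5).
\end{gather*}
At the end of this ribbon attach a tiny, suitably rotated copy of the right part of
$M_i$. This completes the edges of $M_i$.

The ribbon $O_i$ crosses the ribbons $N_j$ with $j>i$ along its segment $x=10i$, and
those with $j<i$ along its segment $x=10i+5$. It has no other point in common with
them, and it avoids $N_i$. For $i<j$ the ribbon $O_i$ crosses the first segment of
$O_j$ exactly once, at $x=10i$. The other segments of $O_j$ lie in
$[10j,Y_j]\times[-Y_j,Y_j]$, a rectangle that $O_i$ avoids. Thus for all $i\ne j$ we
have the following.
\begin{description}
\item[(R)] To the right of $\ell$, every arc of $O_i$ crosses every arc of
$N_j\cup O_j$ exactly once.
\end{description}

Finally, place the new vertices on the segment $\{X+1\}\times[-X,0]$. Connect the loose
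end of each new arc by a straight segment to the vertex prescribed by the join. These
segments lie in $[X,X+1]\times[-X,0]$, so they meet only each other. Two of them have at
most one common point, which is a crossing or a common endpoint.

\smallskip\noindent{\em The drawing is good.}
Properties (ii) and (iii) hold by the construction. Property (iv) follows from (L) for
leads of different indices. For leads of the same index it is inherited, since we
created no crossing between them.

We check that the drawing is simple. Two new edges are disjoint before their last
segments, by Step 1 and (L), so they meet at most once. Any other pair of the same index
meets only as it did in the given drawing or as described in Step 1, hence at most once.
Consider now any other pair of different indices. If both edges have label $0$, they are
disjoint to the left of $\ell$ by (L), and they cross once by (R). Otherwise one of them
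is a lead, which ends on $\ell$, and (L) applies.

It remains to show that the first and last edges of any path $P$ of length $3$ or $4$ in
$M^+$ cross.

Assume first that no interior vertex of $P$ is new. Then all edges of $P$ have the same
index $i$, and a new edge or a lead can only be the first or the last edge of $P$. Since
$P$ has more than two edges, it does not contain both the new edge and the lead of the
same vertex. So replacing each new edge of $P$ by the lead of the same vertex gives a path
in $M_i^+$. The end edges of this path cross in the given drawing. By (iv) they are not
both in $H_i$, so at most one edge was replaced. A new edge crosses all edges that the
corresponding lead crossed in the given drawing. Hence the end edges of $P$ cross.

Now assume that $P$ has a new interior vertex $w$. The neighbors of $w$ on $P$ are top
vertices $u$ of $M_i$ and $u'$ of $M_j$, for some $i\ne j$. Follow $P$ from $w$ through
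$u$. This part of $P$ has at most three edges. The first is in $N_i$. The second, if there
is one, is in $H_i\cup O_i$, because $u$ has only one new edge. If there is a third, then
the second ends on the side $B$ of $M_i$, so the third is in $O_i$. The same holds in the
direction of $u'$. So one end edge of $P$ is in $H_i\cup N_i\cup O_i$ and the other is in
$H_j\cup N_j\cup O_j$. They are not both new, since $P$ has more than two edges. If one of
them is a lead, they cross by (L). Otherwise they cross by (R).
\end{proof}

\begin{theorem}\label{main}
For every $d\ge2$ there is a $d$-regular bipartite $4$-local thrackle with at most
$2^{4^d}/d$ vertices. For every $n\ge2$ there is a bipartite $4$-local thrackle on $n$
vertices with at least
$$\left(\frac{\log\log n}4-1\right)n$$
edges. In particular, these simple topological graphs have no plane path of length three.
\end{theorem}

\begin{proof}
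By Lemmas~\ref{easy} and \ref{join} every constructible graph has a good drawing. The
first statement now follows from Theorem~\ref{regular}.

The second statement is trivial for $n<2^{16}$. For $n\ge2^{16}$ let
$d=\lfloor\frac12\log\log n\rfloor\ge2$. The drawing in the first statement then has at
most $n/d$ vertices. Place side by side as many copies of it as $n$ vertices allow, and
leave the remaining vertices isolated. Fewer than $n/d$ vertices are isolated, so the
number of edges is at least $(d-1)n/2\ge(\frac14\log\log n-1)n$.
\end{proof}

\section{Discussion on the limits of the construction}\label{disc}

We do not know whether Theorem~\ref{main} is tight. We can show, however, that no other
way of combining the four operations improves it by more than a constant factor. We use
the following result of Tardos \cite{T01}: an $n$ by $n$ 0-1 matrix with no submatrix of
either of the forms
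$$Q=\begin{pmatrix}1&1&*\\1&*&1\end{pmatrix},\qquad
Q'=\begin{pmatrix}1&*&1\\ *&1&1\end{pmatrix},$$
where $*$ stands for an arbitrary entry, has $O(n\log\log n)$ entries equal to $1$. The
matching lower bound in \cite{T01} is itself an application of lexicographic thinning.

\begin{lemma}\label{limit}
A constructible graph on $n$ vertices has $O(n\log\log n)$ edges, with a constant
independent of $d$.
\end{lemma}

\begin{proof}
We order the two sides recursively. Raising and erasing keep the orders, and when
multiplying we list the copies one after the other. In a join we list the sides $A$ in the
order $M_1,\ldots,M_d$. We list the sides $B$ in the order $M_d,\ldots,M_1$, followed by the
new vertices. The neighbors of any vertex of $A$ then appear in the order in which it
received them. Consider the adjacency matrix with rows $A$ and columns $B$.

Let the rows $u$ and $u'$ both have a $1$ in the column $w$, with $u$ above $u'$. In the join
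that created $w$ we had $u\in M_i$ and $u'\in M_j$ with $i<j$. The neighbors of $u$ and $u'$
that precede $w$ belong to $M_i$ and $M_j$, respectively. So among them the neighbors of
$u'$ come first, which rules out $Q'$. Among the neighbors that follow $w$, those of $u'$
again come first, by Lemma~\ref{slow}. This rules out $Q$. Padding the matrix with zeros to
size $n$ by $n$, we can apply the result of \cite{T01}.
\end{proof}

The order of magnitude of the maximum number of edges in a local thrackle is still to be
determined. By Theorem~\ref{main} and \cite{KSTZ} it lies between $n\log\log n$ and
$n^{4/3}$.

Our proof does not extend to paths of length five, because for $i<j$ the leads in $S_j$ do
not cross the new edges in $N_i$. For the opposite problem, \cite{T} gives a superlinear
number of edges for every fixed path length. It would be interesting to decide whether the
same holds here, or whether there is a $k\ge5$ such that all $k$-local thrackles on $n$
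vertices have $O(n)$ edges.

\end{document}
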